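\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=red,linkcolor=blue,urlcolor=black]{hyperref}

\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Gm}{\mathbb{G}_m}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rema}[thm]{Remark}

\begin{document}

\title{The rationality problem for projective unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z/K$ be a quadratic extension of fields with $\operatorname{char}K\ne 2$, and let $B$ be a central simple $Z$-algebra which admits unitary $Z/K$-involutions. We show that the adjoint group $PGU(B,\tau)$ fails to be stably rational for every such involution $\tau$ if and only if $\ind B$ is divisible by $4$ and $\deg B/\ind B$ is odd. In that case $PGU(B,\tau)$ is not even retract rational: it acquires a new $R$-equivalence class over the function field of a surface, and over the function field of a conic if $K$ is a global field. In particular, we solve the rationality problem for the projective unitary groups of division algebras of $2$-power degree.
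\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro}

Let $K$ be a field of characteristic different from $2$, and let $Z/K$ be a quadratic field extension. Let $B$ be a central simple $Z$-algebra of degree $n$, and let $\tau$ be a unitary involution on $B$, by which we always mean an involution inducing the nontrivial $K$-automorphism of $Z$. The elements $g\in B^*$ with $\tau(g)g\in K^*$ are the $K$-points of a reductive group $GU(B,\tau)$. Its quotient
$$PGU(B,\tau)=GU(B,\tau)/R_{Z/K}(\Gm)$$
is the projective unitary group of $(B,\tau)$. For $n\ge 3$, these are exactly the absolutely simple adjoint groups of outer type $A_{n-1}$ (see \cite[Section~26]{KMRT}).

The rationality problem asks when the variety of such a group is rational, stably rational, or retract rational over $K$. Each of these properties implies the next one. The usual way to disprove them is through $R$-equivalence.

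\begin{defi}\textbf{($R$-equivalence)}
Let $G$ be a connected reductive group over $K$, and let $E/K$ be a field extension. Two points of $G(E)$ are directly $R$-equivalent if they are the values at $0$ and $1$ of a rational map $\mathbb{A}^1_E\dashrightarrow G_E$ defined at $0$ and $1$. We write $G(E)/R$ for the quotient of $G(E)$ by the equivalence relation that this generates. We call $G$ $R$-trivial if $G(E)/R=1$ for every $E/K$.
\end{defi}

A retract rational group satisfies $G(E)/R=1$ for every infinite field $E\supseteq K$ (see \cite[Section~5]{Gi09}).

For simply connected groups of type $A$, the algebra by itself can force non-rationality. Suslin conjectured that $SL_1(B)$ is never $R$-trivial when $\ind B$ is not squarefree, and Merkurjev proved this in \cite{Me93} when $4$ divides $\ind B$. The same conclusion follows for $SU(B,\tau)$, whatever $\tau$ is, because this group becomes $SL_1(B)$ over $Z$. No such argument is available for $PGU(B,\tau)$, which becomes the rational group $PGL_1(B)$ over $Z$. This leads to the following adjoint counterpart of Suslin's problem.\\

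\underline{Question:} For which algebras $B$ does $PGU(B,\tau)$ fail to be stably rational for every unitary involution $\tau$ on $B$?\\

If $n$ is odd, then $PGU(B,\tau)$ is rational, by a theorem of Voskresenski\u{\i} and Klyachko \cite{VK}. If $n=2$, it is an adjoint group of type $A_1$, and it is rational again. The first non-rational adjoint groups were found by Merkurjev \cite{Me96}, who also classified the stably rational ones in rank $3$. Through the exceptional isomorphism $A_3=D_3$, his classification answers the question in degree $4$.

\begin{thm}\label{rank3}
\cite{Me96} Assume that $\deg B=4$. Then $PGU(B,\tau)$ is stably rational if and only if $B$ is not a division algebra. If $B$ is a division algebra, then $PGU(B,\tau)$ is not $R$-trivial.
\end{thm}

Becher and Rasson recently showed that in Theorem \ref{rank3} a new $R$-equivalence class already appears over an extension of transcendence degree $2$ (this is the case of orthogonal involutions of degree $6$ in \cite[Theorem~I]{BR}). In higher degree, Berhuy, Monsurr\`o and Tignol \cite{BMT} used cohomological invariants to construct, for every $n$ divisible by $4$, particular pairs $(B,\tau)$ over particular fields for which $PGU(B,\tau)$ is not $R$-trivial. We are not aware of any earlier non-rationality result in degree greater than $4$ which applies to every involution over every field.

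We answer the question in all degrees, and we obtain the same bound on the transcendence degree as in \cite{BR}.

\begin{thm}\label{main}
Let $Z/K$ be a quadratic extension of fields of characteristic different from $2$, and let $B$ be a central simple $Z$-algebra which admits a unitary involution. The following statements are equivalent:
\begin{enumerate}
\item $\ind B$ is divisible by $4$, and $\deg B/\ind B$ is odd.
\item For every unitary involution $\tau$ on $B$, there is a geometrically integral surface $X$ over $K$ such that the map
$$PGU(B,\tau)(K)/R\longrightarrow PGU(B,\tau)(K(X))/R$$
is not surjective.
\item There is no unitary involution $\tau$ on $B$ for which $PGU(B,\tau)$ is retract rational.
\item There is no unitary involution $\tau$ on $B$ for which $PGU(B,\tau)$ is stably rational.
\end{enumerate}
\end{thm}

Condition (1) holds for every division algebra of degree divisible by $4$. Hence we obtain the following extension of Theorem \ref{rank3}.

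\begin{cor}
Let $(B,\tau)$ be a division algebra of $2$-power degree with unitary involution. If $\deg B\le 2$, then $PGU(B,\tau)$ is rational. Otherwise it is neither $R$-trivial nor retract rational.
\end{cor}

When (1) fails, Theorem \ref{main} gives one involution with a stably rational group. We do not classify all such involutions.

Over global fields, the surface can be replaced by a curve.

\begin{thm}\label{global}
Let $K$ be a global field of characteristic different from $2$, and let $B$ satisfy condition (1) of Theorem \ref{main}. For every unitary involution $\tau$ on $B$, there is a smooth conic $C$ over $K$ such that the map
$$PGU(B,\tau)(K)/R\longrightarrow PGU(B,\tau)(K(C))/R$$
is not surjective.
\end{thm}

Such algebras exist over every global field in every degree $n$ divisible by $4$: one takes local invariants $1/n$ and $-1/n$ at the two places of $Z$ above a split finite place of $K$, and $0$ elsewhere. For number fields, the transcendence degree in Theorem \ref{global} cannot be lowered, since adjoint groups of classical type have only one $R$-equivalence class over any number field \cite[Corollaire~III.4.2]{Gi97}.

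The two theorems also have a consequence for weak approximation. Suppose that $G(K)/R\to G(E)/R$ is not surjective for a finitely generated separable extension $E/K$ of transcendence degree $r$. Biswas \cite{Bi} observed that there is then a discrete valuation $v$ on $F=K(t_0,\dots,t_r)$ such that $G(F)$ is not dense in $G(F_v)$ (see also \cite[Section~1]{BR}). Therefore:

\begin{cor}
If $B$ satisfies condition (1) of Theorem \ref{main}, then every group $PGU(B,\tau)$ fails weak approximation at some discrete valuation of $K(t_0,t_1,t_2)$. If $K$ is a global field, it fails weak approximation at some discrete valuation of $K(t_0,t_1)$.
\end{cor}

There are six further sections. Section \ref{notations} fixes the notations and recalls two facts about division algebras. In Section \ref{obstruction}, we obtain an obstruction to $R$-triviality over the function field of a conic, which depends only on the index of $B$. In Section \ref{explicit}, we write down a similitude with nonzero obstruction, starting from a symmetric element with four eigenvalues of equal multiplicity. In Section \ref{reduction}, we produce such an element over the function field of a curve, without lowering the $2$-part of the index. Section \ref{rational} treats the algebras which do not satisfy (1). The proofs of Theorems \ref{main} and \ref{global} are completed in Section \ref{proof}.

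\section{Notations and two lemmas on division algebras}\label{notations}

\subsection{Notations} The following notations are in force for the rest of the paper.

\begin{itemize}
\item $K$: a field of characteristic different from $2$, and $Z=K(\sqrt d)$ a quadratic field extension.
\item $E':=E\otimes_K Z$, for a field extension $E/K$. We use this notation only when $E'$ is a field. Its nontrivial $E$-automorphism is written $w\mapsto\bar w$.
\item $(B,\tau)$: a central simple $Z$-algebra of degree $n$ with a unitary involution.
\item $B_\Omega:=B\otimes_Z\Omega$, for a field extension $\Omega/Z$. Thus $B_{E'}=B\otimes_KE$. The extension of $\tau$ to this algebra is again denoted by $\tau$.
\item $\Sym(B,\tau)$: the $K$-vector space of elements fixed by $\tau$.
\item $GU:=GU(B,\tau)$ and $G:=PGU(B,\tau)$. By Hilbert's theorem 90, the map $GU(E)\to G(E)$ is surjective.
\item $\mu:GU\to\Gm$: the multiplier, $\mu(g)=\tau(g)g$. Its kernel is the unitary group $U(B,\tau)$.
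\end{itemize}

In Sections \ref{obstruction}, \ref{explicit} and \ref{reduction}, we assume that \textbf{$n$ is divisible by $4$}, and we put $m=n/2$. We then use two more notations.

\begin{itemize}
\item $u(g):=\Nrd(g)\,\mu(g)^{-m}\in E'^*$, for $g\in GU(E)$.
\item $\Lambda(E):=(E'^*)^m\cdot\Nrd(B_{E'}^*)$, a subgroup of $E'^*$.
\end{itemize}

The map $u$ is a homomorphism. Since $\Nrd(\tau(g))=\overline{\Nrd(g)}$, we have
\begin{equation}\label{uformulas}
u(g)\,\overline{u(g)}=1\quad\text{for } g\in GU(E),\qquad u(w)=w^m/\bar w^m\quad\text{for } w\in E'^*.
\end{equation}

\subsection{Reduced norms and splitting fields} The group of reduced norms of a central simple algebra is generated by the norms from its finite splitting fields (see \cite[Section~2.6]{GS}). In particular it depends only on the Brauer class, and for a finite extension $\Omega_1/\Omega$ of fields containing $Z$ we have the norm principle
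\begin{equation}\label{normprinciple}
N_{\Omega_1/\Omega}(\Nrd(B_{\Omega_1}^*))\subseteq\Nrd(B_\Omega^*).
\end{equation}

The next two lemmas are standard.

\begin{lem}\label{valuation}
Let $\Omega/Z$ be a field extension, and let $v:\Omega^*\to\mathbb{Z}$ be a normalized discrete valuation which is trivial on $Z$, with residue field $\kappa$. Then $\ind B_\kappa$ divides $\ind B_\Omega$, and it divides $v(\Nrd(b))$ for every $b\in B_\Omega^*$.
\end{lem}

\begin{proof}
We may assume that $\Omega$ is complete. Let $\mathcal O$ be its valuation ring, and let $\pi$ be a uniformizer. By lifting idempotents, we can write $B\otimes_Z\mathcal O\cong M_k(\mathcal D)$, where $\mathcal D$ is an Azumaya $\mathcal O$-algebra whose reduction is a division algebra, of degree $i=\ind B_\kappa$. Every nonzero element of $\mathcal D\otimes_{\mathcal O}\Omega$ is a power of $\pi$ times a unit of $\mathcal D$. So $\mathcal D\otimes_{\mathcal O}\Omega$ is a division algebra of degree $i$, and its reduced norms have values in $i\mathbb{Z}$.
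\end{proof}

\begin{lem}\label{subfield}
Let $E'/E$ be as above, and let $A$ be a central simple $E'$-algebra with a unitary involution. There is a separable extension $E_1/E$ of degree $\ind A$ such that $E_1\otimes_EE'$ is a field which splits $A$.
\end{lem}

\begin{proof}
We may assume that $A$ is not split, so that $E$ is infinite. The division algebra $\Delta$ underlying $A$ has a unitary involution \cite[Theorem~3.1]{KMRT}. Its symmetric elements form an $E$-structure on the $E'$-vector space $\Delta$, so they are Zariski dense in $\Delta$. Choose a symmetric element $\theta$ whose reduced characteristic polynomial $\chi$ is separable. Then $\chi\in E[T]$, and $E'[\theta]\cong E'[T]/(\chi)$ is a maximal subfield of $\Delta$. Take $E_1=E[\theta]$.
\end{proof}

\section{Obstruction to $R$-triviality}\label{obstruction}

\subsection{The effect of $R$-equivalence on $u$} The proof of the first lemma factors a rational function into norms from closed points. This is the method behind the norm principles of Gille \cite{Gi97} and Merkurjev \cite{Me95}.

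\begin{lem}\label{Rinv}
Let $E/K$ be a field extension such that $E'$ is a field. Let $g_0,g_1\in GU(E)$ have $R$-equivalent images in $G(E)$. Then
$$u(g_1)/u(g_0)=\lambda/\bar\lambda\qquad\text{for some }\lambda\in\Lambda(E).$$
\end{lem}

\begin{proof}
Since $\Lambda(E)$ is a group, we may assume that the images are directly $R$-equivalent. They are then the values at $0$ and $1$ of a point of $G(\mathcal O)$, where $\mathcal O$ is the semilocal ring of $E[t]$ at $0$ and $1$. The Picard group of the semilocal ring $\mathcal O\otimes_KZ$ is trivial, so this point lifts to an element $g(t)\in GU(\mathcal O)$. For $x\in\{0,1\}$, the elements $g(x)$ and $g_x$ differ by a scalar in $E'^*$. By \eqref{uformulas}, we may assume that $g(x)=g_x$.

Put $\varphi=u(g(t))\in E'(t)^*$. For a monic irreducible polynomial $P\in E'[t]$, let $n_P$ be the order of $\varphi$ at $P$, let $\kappa(P)=E'[t]/(P)$, and let $i_P=\ind B_{\kappa(P)}$. The definition of $u$ and Lemma \ref{valuation} give
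\begin{equation}\label{orders}
n_P\in i_P\mathbb{Z}+m\mathbb{Z}.
\end{equation}
From $\varphi\bar\varphi=1$ we get $n_{\bar P}=-n_P$. Hence
$$\varphi=\varepsilon\prod_{P:\ n_P>0}(P/\bar P)^{n_P},\qquad \varepsilon\in E'^*,$$
and every $P$ in this product satisfies $P\ne\bar P$. In particular, $P(x)\neq0$ for $x\in\{0,1\}$.

Let $\theta$ be the class of $t$ in $\kappa(P)$. Then $P(x)=N_{\kappa(P)/E'}(x-\theta)$. The element $(x-\theta)^{i_P}$ is the reduced norm of the scalar $x-\theta$ in the division algebra underlying $B_{\kappa(P)}$. By \eqref{normprinciple}, $P(x)^{i_P}\in\Nrd(B_{E'}^*)$. Together with \eqref{orders}, this shows that $P(x)^{n_P}\in\Lambda(E)$. So the element
$$\lambda=\prod_{P:\ n_P>0}\big(P(1)/P(0)\big)^{n_P}$$
lies in $\Lambda(E)$, and $\varphi(1)/\varphi(0)=\lambda/\bar\lambda$.
\end{proof}

\subsection{A degree computation on a conic}\label{conic} Let $F/K$ be a field extension such that $F'$ is a field, and let $a\in F^*$. Let $C_a$ be the smooth projective conic over $F$ with affine equation
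$$\xi^2-d\eta^2=a.$$
Put $E=F(C_a)$ and $s=\xi+\eta\sqrt d\in E'$. Then $s\bar s=a$ and $E'=F'(s)$. The conic has a single closed point $x_\infty$ at infinity, of degree $2$. The function $s$ has a simple zero at one of the two points of $(C_a)_{F'}$ above $x_\infty$, a simple pole at the other, and no further zeros or poles.

The next lemma extends the degree count in \cite[Lemma~7]{Me96} (see also \cite[Section~3]{BR}), which corresponds to $n=4$.

\begin{lem}\label{degree}
Assume that $n/\ind B_{F'}$ is odd, and that $a\notin N_{F'/F}(F'^*)$. Then
$$s^{n/4}\notin F'^*\cdot E^*\cdot\Lambda(E).$$
\end{lem}

\begin{proof}
Let $q$ be the largest power of $2$ dividing $n$. By assumption, $q$ divides $\ind B_{F'}$. Suppose that $s^{n/4}=w e\lambda$ with $w\in F'^*$, $e\in E^*$ and $\lambda\in\Lambda(E)$.

Let $x$ be a closed point of $C_a$, and let $y$ be a point of $(C_a)_{F'}$ above $x$. We claim that
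\begin{equation}\label{claim}
v_y(\lambda)\deg x\equiv0\pmod q.
\end{equation}
By Lemma \ref{valuation}, $v_y(\lambda)$ is an integral linear combination of $m$ and $\ind B_{\kappa(y)}$. We treat these two integers separately.
\begin{itemize}
\item The quaternion algebra $(a,d)_F$ is a division algebra, and $\kappa(x)$ splits it. So $\deg x$ is even, and $m\deg x$ is divisible by $n$.
\item The degree $[\kappa(y):F']$ is $\deg x$ or $\frac12\deg x$, and $\ind B_{F'}$ divides $[\kappa(y):F']\cdot\ind B_{\kappa(y)}$. So $\deg x\cdot \ind B_{\kappa(y)}$ is divisible by $q$.
\end{itemize}
This proves \eqref{claim}.

The covering $(C_a)_{F'}\to C_a$ is \'etale, so $v_x(e)=v_y(e)=\frac n4v_y(s)-v_y(\lambda)$. By \eqref{claim}, the integer $v_x(e)\deg x$ is congruent modulo $q$ to $0$ if $x\ne x_\infty$, and to $\pm n/2$ if $x=x_\infty$. The divisor of $e$ has degree $0$. Summing over all $x$, we find that $q$ divides $n/2$, which is false.
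\end{proof}

\section{An explicit similitude}\label{explicit}

To use Lemma \ref{degree}, we need a similitude $g$ over the conic with $u(g)=(s/\bar s)^{n/4}$. We construct it from the following data.

\begin{defi}
Let $F/K$ be a field extension. A \emph{quartic pair} over $F$ is a pair $(c,f)$, where $c\in\Sym(B,\tau)\otimes_KF$ and
$$f=T^4-e_1T^3+e_2T^2-e_3T+a\in F[T]$$
is a separable polynomial, such that $f(c)=0$ and the reduced characteristic polynomial of $c$ is $f^{n/4}$. We call $a$ the \emph{norm} of the pair.
\end{defi}

\begin{lem}\label{formula}
Assume that $F'$ is a field. Let $(c,f)$ be a quartic pair over $F$ with norm $a\ne0$, and let $E=F(C_a)$ and $s$ be as in Subsection \ref{conic}. Then the element
\begin{equation}\label{g}
g=(s-\bar s)(sc^{-1}-c)+e_1s+e_3\in B_{E'}
\end{equation}
belongs to $GU(E)$, and $u(g)=(s/\bar s)^{n/4}$.
\end{lem}

\begin{proof}
Since $c$ is symmetric, $\tau(g)$ is obtained from \eqref{g} by exchanging $s$ and $\bar s$. Both $g$ and $\tau(g)$ lie in the \'etale algebra $E'[c]\cong E'[T]/(f)$. Let $c_1,\dots,c_4$ be the roots of $f$ in an algebraic closure of $E'$. Let $g_i$ and $g_i'$ be the images of $g$ and $\tau(g)$ under the $E'$-algebra homomorphism $c\mapsto c_i$. Put
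$$p_{ij}=s+c_ic_j,\qquad \Pi=\prod_{i<j}p_{ij}.$$
Note that $\Pi\ne0$, because $s$ is transcendental over $F$.

Fix $i$. The elementary symmetric functions $\sigma_1,\sigma_2,\sigma_3$ of the three roots other than $c_i$ satisfy
$$\sigma_1=e_1-c_i,\qquad c_i\sigma_2=e_3-a/c_i,\qquad \sigma_3=a/c_i.$$
Using $a=s\bar s$, we obtain
\begin{equation}\label{gi}
\begin{split}
\frac1{sc_i}\prod_{j\ne i}p_{ij}
&=\frac{s^2}{c_i}+s\sigma_1+c_i\sigma_2+\frac{c_i^2\sigma_3}{s}\\
&=\frac{s^2-a}{c_i}+(\bar s-s)c_i+e_1s+e_3\ =\ g_i.
\end{split}
\end{equation}
The same computation applies with $s$ and $\bar s$ exchanged. If $\{i,j,k,l\}=\{1,2,3,4\}$, then $\bar s+c_ic_j=c_ic_j\,p_{kl}/s$. Therefore
\begin{equation}\label{gi'}
g_i'=\frac1{\bar sc_i}\prod_{j\ne i}(\bar s+c_ic_j)
=\frac{1}{\bar sc_i}\cdot\frac{c_i^2a}{s^3}\prod_{\substack{k<l\\ k,l\ne i}}p_{kl}
=\frac{c_i}{s^2}\prod_{\substack{k<l\\ k,l\ne i}}p_{kl}.
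\end{equation}
By \eqref{gi} and \eqref{gi'}, we have $g_i'g_i=\Pi/s^3$ for every $i$. So $\tau(g)g$ is a nonzero scalar in $E'$. It is fixed by $\tau$, so it lies in $E^*$. Hence $g\in GU(E)$ and $\mu(g)=\Pi/s^3$.

By \eqref{gi} again, $g_1g_2g_3g_4=\Pi^2/(as^4)$. Each $c_i$ is an eigenvalue of $c$ of multiplicity $n/4$, so $\Nrd(g)=(g_1g_2g_3g_4)^{n/4}$. We conclude that
$$u(g)=\Big(\frac{g_1g_2g_3g_4}{\mu(g)^2}\Big)^{n/4}=\Big(\frac{s^2}{a}\Big)^{n/4}=(s/\bar s)^{n/4}.\qedhere$$
\end{proof}

\begin{cor}\label{criterion}
Let $F/K$ be a field extension such that:
\begin{itemize}
\item[(a)] $F'$ is a field, and $n/\ind B_{F'}$ is odd;
\item[(b)] there is a quartic pair over $F$ whose norm $a$ lies in $F^*\setminus N_{F'/F}(F'^*)$.
\end{itemize}
Then the map $G(F)/R\to G(F(C_a))/R$ is not surjective.
\end{cor}

\begin{proof}
Let $E=F(C_a)$, and let $g$ be the similitude \eqref{g}. Suppose that its image in $G(E)$ is $R$-equivalent to the image of some $g_0\in GU(F)$. By \eqref{uformulas} and Hilbert's theorem 90, $u(g_0)=w/\bar w$ for some $w\in F'^*$. Lemmas \ref{Rinv} and \ref{formula} give
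$$s^{n/4}/\bar s^{\,n/4}=w\lambda/\overline{w\lambda}$$
for some $\lambda\in\Lambda(E)$. So $s^{n/4}/(w\lambda)\in E^*$, which contradicts Lemma \ref{degree}.
\end{proof}

\section{Reduction to the existence of quartic pairs over a curve}\label{reduction}

In this section we assume that $n$ is divisible by $4$ and that $n/\ind B$ is odd. Then $B$ is not split, so $K$ is infinite. We will find a function field in one variable which satisfies the hypotheses of Corollary \ref{criter}.

Let $\mathcal U\subset\mathbb{A}^4_K$ be the open subset of separable monic quartic polynomials. Let $\mathcal W\subset\Sym(B,\tau)\times\mathcal U$ be the closed subscheme defined by the equation $f(c)=0$.

If $\Omega$ is a field containing $Z$, then $B\otimes_K\Omega\cong B_\Omega\times B_\Omega^{op}$, and $\tau$ becomes the exchange involution. The first projection gives a linear isomorphism
\begin{equation}\label{sym}
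\Sym(B,\tau)\otimes_K\Omega\cong B_\Omega,
\end{equation}
which respects powers and reduced characteristic polynomials.

\begin{lem}\label{variety}
The quartic pairs are the points of an open and closed subscheme $\mathcal V$ of $\mathcal W$. The variety $\mathcal V$ is geometrically integral, and the projection $\mathcal V\to\mathcal U$ is smooth.
\end{lem}

\begin{proof}
The condition defining $\mathcal V$ is Galois invariant, so we may work over a separable closure of $K$. By \eqref{sym}, we can view $c$ as a matrix of size $n$. Let $\widetilde{\mathcal U}\to\mathcal U$ be the \'etale covering by ordered quadruples of distinct roots. Over $\widetilde{\mathcal U}$, Lagrange interpolation identifies the solutions of $f(c)=0$ with the quadruples of orthogonal idempotents with sum $1$. The ranks of these idempotents are locally constant, and $\mathcal V$ is the locus where they all equal $n/4$. Thus
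$$\mathcal V\times_{\mathcal U}\widetilde{\mathcal U}\cong\widetilde{\mathcal U}\times GL_n/(GL_{n/4})^4.$$
This scheme is smooth over $\widetilde{\mathcal U}$ and geometrically integral.
\end{proof}

We regard the norm $a$ as a regular function on $\mathcal V$. By Lemma \ref{variety}, its differential vanishes nowhere. The next lemma gives two points of $\mathcal V$, one for each hypothesis of Corollary \ref{criter}.

\begin{lem}\label{points}
(1) There is a separable extension $Z_1/Z$ of odd degree, and a point of $\mathcal V(Z_1)$ at which $a\ne0$.

(2) There is a finite separable extension $K_2/K$ in which $d$ is not a square, and a point of $\mathcal V(K_2)$ at which $a=0$.
\end{lem}

\begin{proof}
(1) Let $\Omega$ be the fixed field of a $2$-Sylow subgroup of the absolute Galois group of $Z$. Write $B_\Omega=M_k(\Delta)$, with $\Delta$ a division algebra. The degree of $\Delta$ is the $2$-part of $\ind B$, so it is divisible by $4$. A separable maximal subfield of $\Delta$ is a tower of quadratic extensions of $\Omega$. Hence it contains a subfield $\Omega[c]$ of degree $4$. Let $f$ be the minimal polynomial of $c$, and embed $\Delta$ diagonally in $B_\Omega$. The reduced characteristic polynomial of $c$ is then $f^{n/4}$, and $f(0)\ne0$. By \eqref{sym}, we get a point of $\mathcal V(\Omega)$. It is defined over a finite subextension $Z_1$ of $\Omega/Z$.

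(2) By Lemma \ref{subfield}, there is a finite separable extension $K_2/K$ such that $K_2'$ is a field which splits $B$. Over $K_2$, the involution $\tau$ is adjoint to a diagonal hermitian form. So the diagonal matrices with entries in $K$ are symmetric. Choose four distinct elements of $K$, one of them $0$, and let $c$ be a diagonal matrix in which each of them occurs $n/4$ times.
\end{proof}

We use the following consequence of the Bertini theorems of Kleiman and Altman. It is obtained by cutting repeatedly with general hypersurfaces of large degree through $\Sigma$.

\begin{thm}\label{bertini}
\cite[Theorems~1 and~7]{KA} Let $V$ be a smooth, geometrically integral, quasi-projective variety of positive dimension over an infinite field. Let $\Sigma\subset V$ be a finite closed subscheme whose residue fields are separable, and whose tangent spaces have dimension at most $1$. Then $\Sigma$ is contained in a smooth geometrically integral curve in $V$.
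\end{thm}

\begin{lem}\label{curve}
There is a smooth geometrically integral curve $\Gamma$ over $K$ whose function field satisfies hypotheses (a) and (b) of Corollary \ref{criter}.
\end{lem}

\begin{proof}
Let $x_1$ and $x_2$ be the closed points of $\mathcal V$ given by the two parts of Lemma \ref{points}. They are distinct, since $a$ vanishes at only one of them. Let $\Sigma$ be the union of $x_1$ and a subscheme of length $2$ at $x_2$ which is transverse to the hypersurface $a=0$. Let $\Gamma\supset\Sigma$ be a curve as in Theorem \ref{bertini}, and put $F=K(\Gamma)$.

(a) The algebra $F'=Z(\Gamma)$ is a field, because $\Gamma$ is geometrically integral. The smooth curve $\Gamma$ has a $Z_1$-point, so $Z_1(\Gamma)$ has a discrete valuation with residue field $Z_1$. By Lemma \ref{valuation}, $\ind B_{Z_1}$ divides $\ind B_{Z_1(\Gamma)}$, which divides $\ind B_{F'}$. Since $[Z_1:Z]$ is odd, $n/\ind B_{Z_1}$ is odd. Hence $n/\ind B_{F'}$ is odd.

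(b) The generic point of $\Gamma$ is a quartic pair over $F$. By the choice of $\Sigma$, its norm $a$ is a uniformizer of $\Gamma$ at $x_2$. The element $d$ is not a square in $\kappa(x_2)\subseteq K_2$, so every norm from $F'$ has even order at $x_2$. Hence $a$ is not a norm.
\end{proof}

\section{The stably rational cases}\label{rational}

In this section, the degree $n$ is arbitrary. We first recall a comparison principle which goes back to Merkurjev \cite{Me96}.

\begin{lem}\label{comparison}
Let $(B_1,\tau_1)$ be a second central simple $Z$-algebra with unitary involution. Assume that
$$\mu(GU(B,\tau)(E))=\mu(GU(B_1,\tau_1)(E))$$
for every field extension $E/K$ such that $E'$ is a field. Then $PGU(B,\tau)$ and $PGU(B_1,\tau_1)$ are stably birational.
\end{lem}

\begin{proof}
Let $H$ be the fibre product of $GU(B,\tau)$ and $GU(B_1,\tau_1)$ over $\Gm$. The projection $H\to GU(B,\tau)$ is a torsor under $U(B_1,\tau_1)$. Its generic fibre is trivial, by the hypothesis applied to the function field of $GU(B,\tau)$. Unitary groups are rational, by the Cayley transform. So $H$ is stably birational to $GU(B,\tau)$, and by symmetry to $GU(B_1,\tau_1)$. Finally, each group $GU$ is a generically trivial torsor over the corresponding group $PGU$, under the rational torus $R_{Z/K}(\Gm)$.
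\end{proof}

We also need four facts. Here $(A,\rho)$ is a central simple $E'$-algebra with unitary involution, and its Witt group $W(A,\rho)$ of hermitian forms is viewed as a module over the Witt ring $W(E)$.

\begin{itemize}
\item[(W1)] An element $\nu\in E^*$ is a multiplier of $(A,\rho)$ if and only if $\langle1,-\nu\rangle=0$ in $W(A,\rho)$. This follows from Witt cancellation.
\item[(W2)] Extension of scalars along a field extension of $E$ of odd degree is injective on $W(A,\rho)$ \cite[Proposition~1.2]{BL}.
\item[(W3)] The group $W(A,\rho)$ has no nonzero element of odd order \cite[Theorem~5.1]{Sch}.
\item[(W4)] A quadratic form $\psi$ of dimension $k$ over $E$ satisfies $\prod_{j=0}^{k}(\psi-k+2j)=0$ in $W(E)$ \cite{Le}. In particular, if $k$ is odd, then $\psi$ divides an odd integer in $W(E)$.
\end{itemize}

\begin{lem}\label{converse}
Assume that $n/\ind B$ is even, or that $n$ is not divisible by $4$. Then $B$ has a unitary involution $\tau$ such that $PGU(B,\tau)$ is stably rational.
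\end{lem}

\begin{proof}
A projective unitary group of degree at most $2$ is trivial or adjoint of type $A_1$, so it is rational. Therefore it is enough to find $\tau$, together with a pair $(B_1,\tau_1)$ of degree at most $2$, satisfying the hypothesis of Lemma \ref{comparison}. Recall that a central simple $Z$-algebra has a unitary involution if and only if its corestriction to $K$ is split \cite[Theorem~3.1]{KMRT}.\\

\textbf{Case 1: $n/\ind B$ is even.} Take for $\tau$ a hyperbolic involution on $B$, and for $\tau_1$ a hyperbolic involution on $B_1=M_2(Z)$. By (W1), both groups of multipliers are equal to $E^*$.\\

\textbf{Case 2: $n$ is not divisible by $4$.} Write $B=B_1\otimes_ZB_2$, where $\deg B_1\le2$ and $\deg B_2$ is odd. The classes of $B_1$ and $B_2$ are multiples of the class of $B$. So these algebras have unitary involutions $\tau_1$ and $\tau_2$. Put $\tau=\tau_1\otimes\tau_2$. Every multiplier of $\tau_1$ over $E$ is a multiplier of $\tau$.

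Conversely, let $\nu\in E^*$ be a multiplier of $\tau$, and let $h$ be the class of $\langle1,-\nu\rangle$ in the Witt group of $(B_1,\tau_1)$ over $E$. By Lemma \ref{subfield}, there is an extension $E_1/E$ of odd degree such that $E_1'$ splits $B_2$. Over $E_1$, the involution $\tau_2$ is adjoint to a diagonal hermitian form of odd rank. Let $\psi$ be the quadratic form over $E_1$ with the same diagonal entries. By (W1) and Morita equivalence, $\psi\cdot h_{E_1}=0$. Then (W4) and (W3) give $h_{E_1}=0$, and (W2) gives $h=0$. So $\nu$ is a multiplier of $\tau_1$ over $E$.
\end{proof}

\section{Proofs of the main theorems}\label{proof}

\subsection{Proof of Theorem \ref{main}} Condition (1) is equivalent to saying that $n$ is divisible by $4$ and that $n/\ind B$ is odd.

\begin{proof}
(1 $\Rightarrow$ 2): Let $\tau$ be any unitary involution on $B$. Take $F=K(\Gamma)$ as in Lemma \ref{curve}, with its quartic pair of norm $a$. By Corollary \ref{criter}, some class in $G(F(C_a))/R$ does not come from $G(F)$, and so it does not come from $G(K)$. The field $F(C_a)$ is the function field of a conic bundle $X$ over $\Gamma$, which is a geometrically integral surface over $K$.

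(2 $\Rightarrow$ 3): If $G$ were retract rational, then $G(K(X))/R$ would be trivial.

(3 $\Rightarrow$ 4): A stably rational group is retract rational.

(4 $\Rightarrow$ 1): This is Lemma \ref{converse}.
\end{proof}

\subsection{Proof of Theorem \ref{global}} Let $K$ be a global field. We will apply Corollary \ref{criter} with $F=K$. To find a quartic pair over $K$, we use the following local-global principle.

\begin{thm}\label{embedding}
\textbf{(Prasad--Rapinchuk)} \cite[Theorem~4.1]{PR} Let $M/K$ be a separable extension of degree $n$ such that $M\otimes_KZ$ is a field. Equip $M\otimes_KZ$ with the involution which is trivial on $M$ and nontrivial on $Z$. If this $Z$-algebra with involution embeds in $(B,\tau)$ after extension of scalars to each completion $K_v$, then it embeds in $(B,\tau)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{global}]
Call a place $v$ of $K$ split if $Z\otimes_KK_v\cong K_v\times K_v$. At a split place, $B\otimes_KK_v\cong B_v\times B_v^{op}$ with the exchange involution, where $B_v$ is central simple over $K_v$. At a non-split place, corestriction is injective on the local Brauer group. So $B\otimes_KK_v$ is a matrix algebra, and $\tau$ is adjoint to a hermitian form $h_v$ of rank $n$. Since $n$ is even, $h_v$ is hyperbolic for almost all such $v$.

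Choose a finite set $S$ of places which contains the archimedean places, the split places where $B_v$ is not a matrix algebra, and the non-split places where $h_v$ is not hyperbolic. Enlarge $S$ so that it also contains a split finite place $v_1$ and a non-split finite place $v_2$. For $v\in S$, define \'etale $K_v$-algebras $L_v\subseteq M_v$ of dimensions $4$ and $n$, with $M_v$ free over $L_v$, as follows.
\begin{itemize}
\item If $v$ is non-split, both are products of copies of $K_v$.
\item If $v$ is split and finite, both are unramified field extensions of $K_v$.
\item If $v$ is split and archimedean, both are products of copies of $\mathbb{C}$.
\end{itemize}
By weak approximation and Krasner's lemma, applied first over $K$ and then over $L$, there are separable extensions $K\subset L\subseteq M$ such that $L\otimes_KK_v\cong L_v$ and $M\otimes_KK_v\cong M_v$ for all $v\in S$. The algebra $M\otimes_KZ$ is a field, because it embeds in the field $M_{v_1}$.

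We check the local hypothesis of Theorem \ref{embedding} at every place.\\

\textbf{Case 1: $v$ is split.} We need an embedding of $M\otimes_KK_v$ in $B_v$. It exists because each field factor of $M\otimes_KK_v$ splits $B_v$.

\textbf{Case 2: $v$ is non-split and $v\in S$.} An orthogonal basis for $h_v$ gives the embedding.

\textbf{Case 3: $v$ is non-split and $v\notin S$.} Put $Z_v=Z\otimes_KK_v$. We need an element $b\in(M\otimes_KK_v)^*$ such that the hermitian form $\Tr(bx\bar y)$ on $M\otimes_KZ_v$ is hyperbolic. If every factor of $M\otimes_KK_v$ contains $Z_v$, then any $b$ will do. Otherwise, by local class field theory, some factor has a norm which is not a norm from $Z_v$. Then the determinant of the form takes both possible values as $b$ varies. Hermitian forms over $Z_v/K_v$ are classified by rank and determinant, so a suitable $b$ exists.\\

By Theorem \ref{embedding}, we may assume that $L\otimes_KZ$ is a subfield of $B$, with $L\subset\Sym(B,\tau)$. The norm map from $L_{v_2}=K_{v_2}^4$ to $K_{v_2}$ is surjective. By weak approximation, $L/K$ has a generator $c$ such that $a=N_{L/K}(c)$ is not a norm from $Z_{v_2}$. In particular, $a\notin N_{Z/K}(Z^*)$.

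Let $f$ be the minimal polynomial of $c$ over $K$. It is irreducible over $Z$, so the reduced characteristic polynomial of $c$ is $f^{n/4}$. Thus $(c,f)$ is a quartic pair over $K$ with norm $a$. By Corollary \ref{criter}, the map $G(K)/R\to G(K(C_a))/R$ is not surjective.
\end{proof}

\end{document}
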